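\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,stmaryrd}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclarePairedDelimiter\abs\lvert\rvert
\DeclarePairedDelimiter\norm\lVert\rVert
\DeclarePairedDelimiter\jump\llbracket\rrbracket
\DeclareMathOperator\dvg{div}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator*\esssup{ess\,sup}
\newcommand\R{\mathbb R}
\newcommand\A{\mathbb A}
\newcommand\Q{\mathbb Q}
\newcommand\B{\mathscr B}
\newcommand\cC{\mathscr C}
\newcommand\cR{\mathcal R}
\newcommand\trho{\widetilde\rho}
\newcommand\tmu{\widetilde\mu}
\newcommand\tP{\widetilde P}
\newcommand\pw{\mathrm{pw}}
\newcommand\eps{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
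\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Discontinuous solutions with density-dependent viscosity]{A short construction of discontinuous solutions for the Navier--Stokes equations with density-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of Zodji on planar compressible flows with density-dependent viscosities. Small data, with velocity in $H^1$ and density H\"older continuous on each side of a $\cC^{1+\alpha}$ curve, generate a unique global solution, and the curve keeps its regularity. We recover all the uniform bounds of that theorem.

The proof repeats one Lagrangian fixed point argument over time steps of a fixed length. It takes place in an algebra of piecewise H\"older functions whose norm weights the jump by the roughness of the curve. Whitney's extension theorem shows in a few lines that the double Riesz transforms act on this algebra with a bound independent of the curve.
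\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the model}
The density $\rho$ and the velocity $u$ of a barotropic viscous fluid filling the plane obey
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho+\dvg(\rho u)=0,\\
\partial_t(\rho u)+\dvg(\rho u\otimes u)=\dvg\Sigma,\\
(\rho,u)_{|t=0}=(\rho_0,u_0),
\end{cases}
\qquad
\Sigma=2\mu(\rho)\mathbb D u+\big(\lambda(\rho)\dvg u-P(\rho)+\tP\big)I,
\end{equation}
where $\mathbb Du$ is the symmetric part of $\nabla u$. The laws $P,\mu,\lambda$ are of class $\cC^2$. We fix a reference density $\trho>0$, write $\tP,\tmu,\widetilde\lambda$ for their values at $\trho$, and assume
\begin{equation}\label{laws}
P'(\trho)>0,\qquad \tmu>0,\qquad \widetilde\lambda\geqslant0 .
\end{equation}
We also fix $\alpha\in(0,1)$. The norm of $L^p(\R^2)$ is denoted by $\norm\cdot_p$ and the H\"older seminorm on a set $\Omega$ by $[\,\cdot\,]_{\alpha,\Omega}$. We omit $\Omega$ when it is $\R^2$, and set $\norm g_{\cC^\alpha}=\norm g_\infty+[g]_\alpha$.

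\begin{definition}\label{def:basic}
\noindent
\begin{enumerate}
\item A \emph{$\cC^{1+\alpha}$ domain} is a nonempty bounded set $D=\{\varphi>0\}$, where $\varphi\in\cC^1(\R^2)$ satisfies $\norm{\nabla\varphi}_{\cC^\alpha}<\infty$ and $\abs{\nabla\varphi}_{\inf}:=\inf_{\partial D}\abs{\nabla\varphi}>0$. Its boundary is Lebesgue negligible, and is also the boundary of $\R^2\setminus\overline D$.
\item The piecewise H\"older norm is
\[
\norm g_{\pw,D}=\norm g_\infty+[g]_{\alpha,D}+[g]_{\alpha,\R^2\setminus\overline D}.
\]
When it is finite, the \emph{jump} $\jump g$ is the inner trace of $g$ on $\partial D$ minus the outer one.
\item A \emph{solution} on $[0,T]$ is a pair with $\rho,1/\rho$ bounded and $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ which satisfies \eqref{NS}, initial conditions included, in the sense of distributions. It is \emph{Lipschitz} if $\nabla u\in L^1(0,T;L^\infty)$. A global (Lipschitz) solution is one that has these properties for every $T$.
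\end{enumerate}
\end{definition}

The initial data are attached to a $\cC^{1+\alpha}$ domain $D_0=\{\varphi_0>0\}$. Their size and the regularity of the interface are measured by
\begin{equation}\label{c0}
c_0=\norm{u_0}_{H^1}^2+\norm{\rho_0-\trho}_2^2+\norm{\rho_0-\trho}_{\pw,D_0}^2,
\qquad
\eta_0=\frac{\abs{\nabla\varphi_0}_{\inf}}{\norm{\nabla\varphi_0}_{\cC^\alpha}}\in(0,1].
\end{equation}

\subsection{Review of known results}
For constant viscosities, Hoff \cite{H95} constructed global solutions with small energy and discontinuous density. His tools were time-weighted estimates on the acceleration and the regularity of the effective flux. In \cite{H02} he propagated $\cC^{1+\alpha}$ discontinuity curves in the plane for a linear pressure law. The observation that the decay of the jump can compensate for the deterioration of the curve comes from that paper; see also Hoff and Santos \cite{HS}. General pressure laws were treated by means of striated regularity, locally in time by Danchin, Fanelli and Paicu \cite{DFP}, and globally for large bulk viscosity by Liao and Zodji \cite{LZ}. A local theory for heat-conducting fluids is given in \cite{FM}.

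When $\mu$ depends on $\rho$, the effective flux may itself jump across the curve, and bounding the density requires a Lipschitz estimate on the velocity. This problem was solved by Zodji \cite{Z}, whose argument is the only earlier proof that we know of Theorem~\ref{main} below. It has five parts:
\begin{itemize}
\item a local theory with a blow-up criterion, established in the separate paper \cite{Zloc} under the compatibility condition $\dvg\Sigma_{|t=0}\in L^2$;
\item quantitative H\"older bounds for even singular integrals on patches, based on the work of Gancedo and Garc\'ia-Ju\'arez \cite{GG} (see \cite{MOV} for an earlier qualitative result);
\item jump relations on the interface, which yield the exponential decay of the jumps;
\item three Eulerian energy estimates, closed with $L^3$, $L^4$ and $L^6$ bounds on the pressure;
\item a regularization of $u_0$, followed by a compactness argument.
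\end{itemize}
A related scheme is applied to two-phase flows in $\R^3$ in \cite{Z3}, under an additional low-frequency assumption.

\subsection{Statement of the main result}
Let $\sigma(t)=\min\{1,t\}$, $\dot u=\partial_tu+u\cdot\nabla u$ and $\ddot u=\partial_t\dot u+u\cdot\nabla\dot u$. Let $X$ be the flow of $u$ and $D(t)=X(t,D_0)$. Put
\[
e(\rho)=\int_{\trho}^\rho\frac{P(s)-\tP}{s^2}\,ds,\qquad
f(\rho)=\int_{\trho}^\rho\frac{2\mu(s)+\lambda(s)}s\,ds,\qquad
\nu=2\tmu+\widetilde\lambda,\qquad \kappa=\frac{\trho P'(\trho)}\nu .
\]
The functionals to be controlled are those of \cite{Z}:
\begin{gather*}
E(t)=\int_{\R^2}\rho\Big(\frac{\abs u^2}2+e(\rho)\Big)dx,\qquad
\mathcal A_1(t)=\sup_{[0,t]}\norm{\nabla u}_2^2+\int_0^t\norm{\sqrt\rho\,\dot u}_2^2,\\
\mathcal A_2(t)=\sup_{[0,t]}\sigma\norm{\sqrt\rho\,\dot u}_2^2+\int_0^t\sigma\norm{\nabla\dot u}_2^2,\qquad
\mathcal A_3(t)=\sup_{[0,t]}\sigma^2\norm{\nabla\dot u}_2^2+\int_0^t\sigma^2\norm{\sqrt\rho\,\ddot u}_2^2,\\
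\theta(t)=\sup_{s\leqslant t}\norm{f(\rho(s))}_{\pw,D(s)}^4+\int_0^t\Big(\norm{f(\rho(s))}_{\pw,D(s)}^4+\sigma(s)^{1+2\alpha}\norm{\nabla u(s)}_{\pw,D(s)}^4\Big)ds .
\end{gather*}

\begin{theo}\label{main}
Assume \eqref{laws}. There are constants $c,C>0$, depending only on $\alpha$, $\trho$ and the laws, with the following property. If $c_0\leqslant c\,\eta_0^2$, then \eqref{NS} has exactly one global Lipschitz solution, and for all $t>0$
\begin{equation}\label{bound}
E(t)+\mathcal A_1(t)+\mathcal A_2(t)+\mathcal A_3(t)+\sqrt{\theta(t)}\leqslant C\eta_0^{-2}c_0 .
\end{equation}
Each $D(t)$ is a $\cC^{1+\alpha}$ domain. If $\gamma_0$ is a bi-Lipschitz $\cC^{1+\alpha}$ chart of $\partial D_0$, then $\gamma(t)=X(t)\circ\gamma_0$ is such a chart of $\partial D(t)$, and it is continuous in time with values in $\cC^{1+\alpha}$. Finally,
\begin{equation}\label{decay}
\norm{\jump{\rho(t)}}_{L^\infty(\partial D(t))}\leqslant C\sqrt{c_0}\,e^{-\kappa t/2}.
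\end{equation}
\end{theo}

\begin{rema}
This contains the main theorem of \cite{Z}. The sign conditions \eqref{laws} are imposed there on an interval containing the range of $\rho_0$, hence at $\trho$. The quantity assumed small there dominates $c_0$, and the constants there depend on $\norm{\nabla\varphi_0}_{\cC^\alpha}$ and $\abs{\nabla\varphi_0}_{\inf}$. Since $1+2\alpha<3$, any solution with finite $\theta$ is Lipschitz, so uniqueness holds in particular among solutions satisfying \eqref{bound}. No separate smallness condition on $\mu(\rho_0)-\tmu$ is needed.
\end{rema}

\begin{rema}
Three observations shorten the proof.
\begin{itemize}
\item The jump of a vector field can be removed by subtracting a gradient and a rotated gradient, both supplied by Whitney's theorem. The Helmholtz projector acts trivially on these two fields. Hence no singular integral on a domain has to be estimated.
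\item The geometry enters only through one weight $\eta$ in the norm. Over one time step it deteriorates by a factor close to $1$, while the density is damped by a fixed factor. One inequality then gives the H\"older bound, the time integrability and the decay of the jump. Jump relations are never used.
\item In Lagrangian variables, $\mathcal A_1$ and $\mathcal A_3$ come from the same linear estimate, applied to the velocity $v$ and to $tv_t$. The fixed point works directly for $H^1$ data, so no compatibility condition and no approximation of the nonlinear problem are needed.
\end{itemize}
Several ingredients are borrowed. The Lagrangian fixed point, with the viscosity fluctuation as a perturbation, follows \cite{D,Zloc}, and the uniqueness argument is that of \cite{DFP,Z}. The field $\Phi$ below is a form of Hoff's effective flux. Lemma~\ref{linear} is a variant of J.-L.~Lions' maximal regularity for symmetric forms; see \cite{Dier}. Whitney extensions are a classical way of solving jump problems in complex analysis \cite{Kats,TBA}.
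\end{rema}

\subsection*{Outline of the paper}
Section~\ref{sketch} introduces the functional setting and states the intermediate results. Section~\ref{proofs} proves them and then derives Theorem~\ref{main}.

\section{Sketch of the proof of the main result}\label{sketch}
Constants denoted by $C$ depend only on $\alpha$, $\trho$ and the laws, and never on the domain or on the weight $\eta$. We write $(\cdot,\cdot)$ for the $L^2$ inner product and $(\nabla v)_{ij}=\partial_jv_i$. The divergence of a matrix is taken row by row. Besides the Sobolev and Gagliardo--Nirenberg inequalities, we use three classical facts.

\begin{enumerate}
\item[(R)] The double Riesz transforms $\partial_i\partial_j\Delta^{-1}$ are bounded on $L^p(\R^2)$ for $1<p<\infty$, and $[\partial_i\partial_j\Delta^{-1}h]_\alpha\leqslant C[h]_\alpha$ for $h\in L^4$. See \cite[Ch.~II]{St} and \cite[Ch.~2]{BCD}.
\item[(W)] Let $\Gamma\subset\R^2$ be closed, and let $q\colon\Gamma\to\R^2$ satisfy, for all $x,y\in\Gamma$,
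\[
\abs{q(x)}\leqslant L,\qquad\abs{q(x)-q(y)}\leqslant L\abs{x-y}^\alpha,\qquad\abs{q(x)\cdot(y-x)}\leqslant L\abs{x-y}^{1+\alpha}.
\]
Then there is $\psi\in\cC^1(\R^2)$ with $\psi=0$ and $\nabla\psi=q$ on $\Gamma$, and $\norm{\nabla\psi}_{\cC^\alpha}\leqslant CL$, where $C$ does not depend on $\Gamma$. This is Whitney's theorem for the jet $(0,q)$; see \cite[Ch.~VI, Theorem~4]{St}.
\item[(L)] Let $\rho_0(y)>0$ and $1/\rho_0$ be bounded. If $w\in L^2(0,T;H^1)$ and $\partial_t(\rho_0w)\in L^2(0,T;H^{-1})$, then $w\in\cC([0,T];L^2)$ and $\frac d{dt}(\rho_0w,w)=2\langle\partial_t(\rho_0w),w\rangle$. This is the usual lemma of Lions with pivot space $L^2(\rho_0\,dy)$; see \cite[Ch.~XVIII]{DL}.
\end{enumerate}

\subsection{An algebra adapted to the interface}
\begin{definition}
A pair $(D,\eta)$ with $0<\eta\leqslant1$ is \emph{admissible} if $D=\{\varphi>0\}$ is a $\cC^{1+\alpha}$ domain for some $\varphi$ with
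\[
\abs{\nabla\varphi}\geqslant1\ \text{ on }\partial D,\qquad\norm{\nabla\varphi}_{\cC^\alpha}\leqslant\eta^{-1}.
\]
Let $\chi$ be the indicator function of $D$. The space $\B=\B(D,\eta)$ is defined by the norm
\[
\norm g_\B=\norm g_4+\norm g_\infty+[g]_*,\qquad
[g]_*=\esssup_{x\neq y}\frac{\abs{g(x)-g(y)}}{\abs{x-y}^\alpha+\eta\abs{\chi(x)-\chi(y)}} .
\]
We also set $\norm g_{L^2\cap\B}=\norm g_2+\norm g_\B$.
\end{definition}

The pair $(D_0,\eta_0)$ is admissible. Elements of $\B$ are piecewise H\"older, and
\begin{equation}\label{compare}
\begin{gathered}
\max\big\{[g]_{\alpha,D},\,[g]_{\alpha,\R^2\setminus\overline D},\,\eta^{-1}\norm{\jump g}_{L^\infty}\big\}\leqslant[g]_*,\\
[g]_*\leqslant[g]_{\alpha,D}+[g]_{\alpha,\R^2\setminus\overline D}+\eta^{-1}\norm{\jump g}_{L^\infty}.
\end{gathered}
\end{equation}
For the second line, insert a point of $\partial D$ on the segment joining two points on opposite sides. The same argument shows that $[g]_\alpha\leqslant[g]_{\alpha,D}+[g]_{\alpha,\R^2\setminus\overline D}$ when $\jump g=0$. Averaging over unit balls gives
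\begin{equation}\label{sup}
\norm g_\B\leqslant C\big(\norm g_4+[g]_*\big)\leqslant C\big(\norm g_4+[g]_\alpha\big).
\end{equation}
Directly from the definition,
\begin{equation}\label{algebra}
\norm{gh}_\B\leqslant\norm g_\B\norm h_\B,\qquad\norm{\Theta(g)-\Theta(0)}_\B\leqslant L\norm g_\B,
\end{equation}
whenever $\Theta$ is $L$-Lipschitz on a set containing $0$ and the values of $g$.

The norm is lower semicontinuous under almost everywhere convergence. Hence $\B$ is complete. Moreover, for $g\in L^1(0,T;L^2)$ the function $t\mapsto\norm{g(t)}_\B$ is measurable and $\norm{\int g\,dt}_\B\leqslant\int\norm g_\B\,dt$.

\begin{lemm}\label{riesz}
Let $(D,\eta)$ be admissible.
\begin{enumerate}
\item[(i)] $\norm{\partial_i\partial_j\Delta^{-1}g}_\B\leqslant C\norm g_\B$ for all $g\in\B$.
\item[(ii)] If $\xi$ is Lipschitz and $\nabla\xi\in\B$, there is $\widetilde\xi\in\cC^1(\R^2)$ with $\widetilde\xi=\xi$ on $\R^2\setminus D$ and $\norm{\nabla\widetilde\xi}_{\cC^\alpha}\leqslant C\norm{\nabla\xi}_\B$.
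\end{enumerate}
\end{lemm}

\begin{lemm}\label{move}
There is $C_1=C_1(\alpha)$ with the following property. Let $(D,\eta)$ be admissible, and let $X\colon\R^2\to\R^2$ be Lipschitz with $\norm{\nabla X-I}_\B\leqslant\eps\leqslant1/C_1$. If $0<\eta'\leqslant\eta/(1+C_1\eps)$, then $(X(D),\eta')$ is admissible and
\[
\norm{g\circ X^{-1}}_{\B(X(D),\eta')}\leqslant(1+C_1\eps)\frac\eta{\eta'}\norm g_{\B(D,\eta)} .
\]
\end{lemm}

\subsection{Lagrangian formulation and linear estimates}\label{lagr}
A Lipschitz solution has $u\in L^1(0,T;W^{1,\infty})$, so its flow $X(t)$ is bi-Lipschitz. Set
\[
v=u\circ X,\qquad\varrho=\rho\circ X,\qquad F=\nabla X=I+\int_0^t\nabla v,\qquad J=\det F,\qquad a_0=\rho_0-\trho .
\]
For a test function $\psi$, the function $\phi=\psi\circ X^{-1}$ has compact support and bounded gradient, and $\partial_t\phi+u\cdot\nabla\phi=\psi_t\circ X^{-1}$. In particular $\partial_t\phi\in L^2$, so by mollification $\phi$ may be used to test \eqref{NS}. The result is $\varrho=\rho_0/J$ and
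\begin{equation}\label{LNS}
\rho_0v_t=\dvg\Pi,\qquad v(0)=u_0,\qquad\Pi=(\Sigma\circ X)JF^{-T}=\A\nabla v+G .
\end{equation}
Here $G=-(P(\varrho)-\tP)JF^{-T}$, and $\A$ is the symmetric operator on matrices given by
\[
\A Z:Z'=J\Big(2\mu(\varrho)\,(ZF^{-1})^{\rm sym}:(Z'F^{-1})^{\rm sym}+\lambda(\varrho)\tr(ZF^{-1})\tr(Z'F^{-1})\Big).
\]
Since $\varrho=(\trho+a_0)/\det F$, both $\A$ and $G$ are fixed functions of $(a_0,F)$. We have $G(0,I)=0$, and $\A_0=\A(0,I)$ is the constant Lam\'e tensor. Choose $0<r\leqslant\frac12\min\{1,\trho\}$ so small that, on
\[
U=\{\abs{a_0}\leqslant r,\ \abs{F-I}\leqslant r\},
\]
these functions are $\cC^2$ and $\abs{\A-\A_0}\leqslant\tmu/2$. As $(\A_0\nabla w,\nabla w)=\tmu\norm{\nabla w}_2^2+(\tmu+\widetilde\lambda)\norm{\dvg w}_2^2$, this bound gives
\begin{equation}\label{coercive}
(\A\nabla w,\nabla w)\geqslant\tfrac12\tmu\norm{\nabla w}_2^2\qquad(w\in H^1).
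\end{equation}

Conversely, suppose that $v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ solves \eqref{LNS}, with $\nabla v\in L^1(0,T;L^\infty)$ and $(a_0,F)\in U$. Then $X=\mathrm{id}+\int_0^tv$ is bi-Lipschitz at each time. Testing with $\phi\circ X$, for smooth $\phi$, shows that $(\rho,u)=(\rho_0/J,v)\circ X^{-1}$ is a Lipschitz solution of \eqref{NS}.

\begin{lemm}\label{linear}
Let $T\leqslant1$ and $\abs{\rho_0-\trho}\leqslant\trho/2$. Let $\A(t,y)$ be any measurable field of symmetric operators with $\abs{\A-\A_0}\leqslant\tmu/2$. Consider
\begin{equation}\label{lin}
\rho_0w_t=\dvg(\A\nabla w+H)+h,\qquad w(0)=w_0 .
\end{equation}
\begin{enumerate}
\item[(i)] If $w\in L^2(0,T;H^1)$ solves \eqref{lin} with $h=0$ and $w_0=0$, then
\[
\norm{w(t)}_2^2+\int_0^t\norm{\nabla w}_2^2\leqslant C\int_0^t\norm H_2^2 .
\]
In particular, \eqref{lin} has at most one solution in $L^2(0,T;H^1)$.
\item[(ii)] Suppose that $\A$ is absolutely continuous in $t$, with $\abs{\A_t}\leqslant m(t)$ and $\int_0^Tm\leqslant1$. For $w_0\in H^1$, $H\in W^{1,1}(0,T;L^2)$ and $h\in L^2(0,T;L^2)$, there is a solution $w\in L^\infty(0,T;H^1)$, and
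\[
S(w):=\sup_{[0,T]}\norm{\nabla w}_2^2+\int_0^T\norm{w_t}_2^2
\leqslant C\Big[\norm{\nabla w_0}_2^2+\norm{H(0)}_2^2+\Big(\int_0^T\norm{H_t}_2\Big)^2+\int_0^T\norm h_2^2\Big].
\]
\item[(iii)] If moreover $h=0$, then
\[
\esssup_{(0,T)}t\norm{w_t}_2^2+\int_0^Tt\norm{\nabla w_t}_2^2\leqslant CS(w)\Big(1+\int_0^Ttm^2\Big)+C\int_0^Tt\norm{H_t}_2^2 .
\]
\end{enumerate}
\end{lemm}

\subsection{The solution on one time step}
For a matrix field $Z$ on $(0,T)\times\R^2$, set
\[
\norm Z_{\mathscr Z}=\int_0^T\norm Z_{L^2\cap\B}\,dt+\Big(\int_0^Tt\norm Z_{L^2\cap\B}^2\,dt\Big)^{1/2}.
\]

\begin{prop}\label{local}
There are $T\in(0,1]$ and $\bar\delta>0$, depending only on $\alpha$, $\trho$ and the laws, with the following property. If $(D,\eta)$ is admissible and
\[
\delta:=\norm{u_0}_{H^1}+\norm{a_0}_{L^2\cap\B}\leqslant\bar\delta,
\]
then \eqref{LNS} has a solution $v$ on $[0,T]$ such that, with $S=S(v)$,
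\begin{gather}
\norm{\nabla v}_{\mathscr Z}\leqslant\delta,\qquad S\leqslant C\delta^2,\label{loc1}\\
\sup_{(0,T]}\big(t\norm{v_t}_2^2+t^2\norm{\nabla v_t}_2^2\big)+\int_0^T\big(t\norm{\nabla v_t}_2^2+t^2\norm{v_{tt}}_2^2\big)\,dt\leqslant CS.\label{loc2}
\end{gather}
The corresponding Lipschitz solution $(\rho,u)$ satisfies $\abs{\rho-\trho}\leqslant r$ and
\begin{equation}\label{dictionary}
\nabla u\circ X=\nabla v\,F^{-1},\qquad\dot u\circ X=v_t,\qquad\nabla\dot u\circ X=\nabla v_t\,F^{-1},\qquad\ddot u\circ X=v_{tt}.
\end{equation}
\end{prop}

Since $\abs{F-I}\leqslant\frac12$, the Eulerian and Lagrangian $L^2$ norms in \eqref{dictionary} are comparable, with absolute constants. From now on $T$ is fixed and $\tau=T/2$.

\subsection{Final estimates}
The next statement is the one that we iterate. It involves the quantity
\[
W(t)=\int_{\R^2}\Sigma:\nabla u\,dx=(\Pi,\nabla v),
\]
which does not depend on the time at which the Lagrangian coordinates are based.

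\begin{prop}\label{step}
If $\bar\delta$ is small enough, the solution of Proposition~\ref{local} has the following properties, where $N=\norm{a_0}_\B$ and $\beta=S\,(S+E(0))$.
\begin{enumerate}
\item[(i)] $E$ is comparable to $\norm u_2^2+\norm{\rho-\trho}_2^2$, and $E(t)+C^{-1}\int_0^t\norm{\nabla u}_2^2\leqslant E(0)$.
\item[(ii)] $-CE\leqslant W\leqslant C(E+\norm{\nabla u}_2^2)$, and
\[
\sup_{[\tau,T]}\norm{\nabla u}_2^2+\int_\tau^T\norm{\sqrt\rho\,\dot u}_2^2+W(T)-W(\tau)\leqslant C\Big(S\int_\tau^T\norm{\nabla u}_2^2\Big)^{1/2}.
\]
\item[(iii)] $\displaystyle\sup_{[0,T]}\norm{\varrho-\trho}_\B^4+\int_0^Tt^{1+2\alpha}\norm{\nabla v}_\B^4\,dt\leqslant C(N^4+\beta)$.
\item[(iv)] The pair $(D',\eta')=(X(\tau,D),e^{-\kappa\tau/2}\eta)$ is admissible, and
\[
\norm{\rho(\tau)-\trho}_{\B(D',\eta')}\leqslant e^{-\kappa\tau/4}N+C\beta^{1/4}.
\]
\end{enumerate}
\end{prop}

Consecutive steps are matched by the following uniqueness result.

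\begin{prop}\label{unique}
Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be Lipschitz solutions on $[0,T']$ with the same data. If $\abs{\rho_2-\trho}\leqslant r$ and $\int_0^{T'}t\norm{\nabla u_2}_\infty^2\,dt<\infty$, then they coincide.
\end{prop}

\section{Proofs}\label{proofs}

\subsection{Proofs of Lemmas~\ref{riesz} and~\ref{move}}
\begin{proof}[Proof of Lemma~\ref{riesz}]
The operators in (i) are the entries of the Helmholtz projector $\Q=\nabla\Delta^{-1}\dvg$. We therefore estimate $\Q g$ for a vector field $g$ with $\norm g_\B=1$.

Let $\Gamma=\partial D$ and $n=\nabla\varphi/\abs{\nabla\varphi}$ on $\Gamma$. Since $\varphi=0$ and $\abs{\nabla\varphi}\geqslant1$ on $\Gamma$, we have for $x,y\in\Gamma$
\[
\abs{n(x)-n(y)}\leqslant2\eta^{-1}\abs{x-y}^\alpha,\qquad
\abs{n(x)\cdot(y-x)}\leqslant\eta^{-1}\abs{x-y}^{1+\alpha},
\]
the second bound by Taylor's formula. Decompose $\jump g=k_1n+k_2n^\perp$. By \eqref{compare}, $\abs{\jump g}\leqslant\eta$ and the H\"older seminorm of $\jump g$ on $\Gamma$ is at most $2$. The factor $\eta$ cancels the factor $\eta^{-1}$, so the fields $q=k_in$ satisfy the hypotheses of (W) with $L=6$. We obtain $\psi_1,\psi_2$ such that
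\[
\psi_i=0\ \text{ and }\ \nabla\psi_i=k_in\ \text{ on }\Gamma,\qquad\norm{\nabla\psi_i}_{\cC^\alpha}\leqslant C .
\]

Because $\psi_i$ vanishes on $\Gamma$, the function $\chi\psi_i$ is Lipschitz, with compact support and gradient $\chi\nabla\psi_i$. The field
\[
h=g-\nabla(\chi\psi_1)-\nabla^\perp(\chi\psi_2)
\]
belongs to $L^4$ and has no jump, so $[h]_\alpha\leqslant C$. Now $\Q$ fixes gradients and annihilates rotated gradients. Hence
\begin{equation}\label{Qg}
\Q g=\chi\nabla\psi_1+\Q h .
\end{equation}
The jump of the first term is at most $\eta$, so $[\chi\nabla\psi_1]_*\leqslant C$ by \eqref{compare}. By (R), $[\Q h]_\alpha\leqslant C$ and $\norm{\Q g}_4\leqslant C$. Together with \eqref{sup}, this proves (i).

For (ii), normalize $\xi$ and take $g=\nabla\xi$, so that $\Q g=g$. By \eqref{Qg}, the Lipschitz function $\widetilde\xi=\xi-\chi\psi_1$ has gradient $\nabla\xi-\chi\nabla\psi_1=\Q h$. The left side is bounded by $C$, and the right side has H\"older seminorm at most $C$.
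\end{proof}

\begin{proof}[Proof of Lemma~\ref{move}]
The map $X-\mathrm{id}$ is $\eps$-Lipschitz. So $X$ is a bijection with $\abs{X(x)-X(y)}\geqslant(1-\eps)\abs{x-y}$ and $\det\nabla X\leqslant(1+\eps)^2$. The denominator in $[\,\cdot\,]_*$ is thus multiplied by at least $(1-\eps)\eta'/\eta$, and the norm estimate follows.

Lemma~\ref{riesz}(ii), applied to the components of $X-\mathrm{id}$, gives a map $\widetilde X$ with $\widetilde X=X$ outside $D$ and $\norm{\nabla\widetilde X-I}_{\cC^\alpha}\leqslant C\eps$. For $C_1$ large, $\widetilde X$ is a diffeomorphism and its inverse obeys a bound of the same form. Two bijections that agree outside $D$ map $D$ onto the same set. Hence $X(D)=\{\varphi'>0\}$ with $\varphi'=\varphi\circ\widetilde X^{-1}$. The chain rule gives $\abs{\nabla\varphi'}\geqslant1-C\eps$ on $\partial X(D)$ and $\norm{\nabla\varphi'}_{\cC^\alpha}\leqslant(1+C\eps)/\eta$. Dividing $\varphi'$ by $1-C\eps$ shows that $(X(D),\eta')$ is admissible.
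\end{proof}

\subsection{Proof of Lemma~\ref{linear}}
\begin{proof}
Part (i) follows from (L), \eqref{coercive} and Young's inequality.

For (ii), use Galerkin's method in increasing finite-dimensional subspaces of $H^1$ that contain $w_0$ and have dense union. Testing with $w_t$ and using the symmetry of $\A$, we find that the approximations satisfy
\[
\norm{\sqrt{\rho_0}\,w_t}_2^2+\frac d{dt}\Big[\frac12(\A\nabla w,\nabla w)+(H,\nabla w)\Big]
=\frac12(\A_t\nabla w,\nabla w)+(H_t,\nabla w)+(h,w_t).
\]
Let $Y(t)=\sup_{[0,t]}\norm{\nabla w}_2^2+\int_0^t\norm{w_t}_2^2$, and let $K$ be the bracket in the statement of (ii). Note that $\sup\norm H_2\leqslant\norm{H(0)}_2+\int_0^T\norm{H_t}_2$. Integrating the identity and using \eqref{coercive} and Young's inequality, we get $Y(t)\leqslant CK+C\int_0^tmY$. Gronwall's lemma gives $Y(T)\leqslant CK$. The approximations are then bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, and a weak limit is the desired solution.

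For (iii), write $g^\eps(t)=\eps^{-1}(g(t+\eps)-g(t))$ for $t\in[0,T-\eps]$. Then
\[
\rho_0\partial_tw^\eps=\dvg\big(\A(t+\eps)\nabla w^\eps+\A^\eps\nabla w+H^\eps\big).
\]
Testing with $tw^\eps$ gives
\[
\sup t\norm{w^\eps}_2^2+\int t\norm{\nabla w^\eps}_2^2
\leqslant C\int\Big(\norm{w^\eps}_2^2+t\norm{\A^\eps}_\infty^2\norm{\nabla w}_2^2+t\norm{H^\eps}_2^2\Big).
\]
By Jensen's inequality, $\int\norm{w^\eps}_2^2$, $\int t\norm{\A^\eps}_\infty^2$ and $\int t\norm{H^\eps}_2^2$ are at most $\int_0^T\norm{w_t}_2^2$, $\int_0^Ttm^2$ and $\int_0^Tt\norm{H_t}_2^2$ respectively. It remains to let $\eps\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{local}}
\begin{proof}
In this proof the constants do not depend on $T\leqslant1$. Let
\[
\mathcal K=\{Z\in L^2((0,T)\times\R^2):\ \norm Z_{\mathscr Z}\leqslant\delta\}.
\]
By lower semicontinuity and Fatou's lemma, $\mathcal K$ is closed in $L^2((0,T)\times\R^2)$.

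\medskip\noindent\textbf{Step 1: the linearized problem.}
For $Z\in\mathcal K$, put $F=I+\int_0^tZ$, $\A=\A(a_0,F)$ and $G=G(a_0,F)$. Then $\norm{F-I}_{L^2\cap\B}\leqslant\delta$, so $(a_0,F)\in U$ if $\bar\delta\leqslant r$. By \eqref{algebra} and the chain rule,
\begin{equation}\label{coef}
\norm{\A-\A_0}_\B+\norm G_{L^2\cap\B}\leqslant C\delta,\qquad\abs{\A_t}+\abs{G_t}\leqslant C\abs Z .
\end{equation}
For $\bar\delta$ small, Lemma~\ref{linear} applies with $m=C\norm Z_\infty$, $H=G$ and $h=0$. It gives a unique solution $v$ of
\[
\rho_0v_t=\dvg\Pi,\qquad\Pi=\A\nabla v+G,\qquad v(0)=u_0,
\]
and
\begin{equation}\label{firsttwo}
S(v)+\sup_{[0,T]}\norm\Pi_2^2+\int_0^Tt\norm{\nabla v_t}_2^2\leqslant C\delta^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: the elliptic estimate.}
The Lam\'e operator is $\dvg(\A_0\nabla\,\cdot\,)=\Delta\big(\tmu(I-\Q)+\nu\Q\big)$. For a matrix field $M$, define
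\[
\cR M=\nabla\big(\tmu^{-1}(I-\Q)+\nu^{-1}\Q\big)\Delta^{-1}\dvg M .
\]
The entries of $\cR$ are polynomials in the double Riesz transforms. So $\cR$ is bounded on $L^2$ and, by Lemma~\ref{riesz}, on $\B$. Its symbol shows that
\begin{equation}\label{Rprop}
\cR(\A_0\nabla v)=\nabla v,\qquad\tr\cR(gI)=g/\nu,\qquad\norm{\nabla\cR M}_p\leqslant C_p\norm{\dvg M}_p\quad(1<p<\infty).
\end{equation}

Let $\Phi=\cR\Pi$. Then $\norm\Phi_2\leqslant C\norm\Pi_2$ and $\norm{\nabla\Phi}_p\leqslant C_p\norm{v_t}_p$. We use \eqref{sup} together with
\[
\norm\Phi_4^2\leqslant C\norm\Phi_2\norm{\nabla\Phi}_2,\qquad
[\Phi]_\alpha\leqslant C\norm{\nabla\Phi}_{2/(1-\alpha)},\qquad
\norm{v_t}_{2/(1-\alpha)}\leqslant C\norm{v_t}_2^{1-\alpha}\norm{\nabla v_t}_2^\alpha .
\]
For almost every $t$, this yields
\begin{equation}\label{Phi}
\norm\Phi_\B\leqslant C\big(\norm\Pi_2^{1/2}\norm{v_t}_2^{1/2}+\norm{v_t}_2^{1-\alpha}\norm{\nabla v_t}_2^\alpha\big).
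\end{equation}
Next, the first identity in \eqref{Rprop} gives
\begin{equation}\label{elliptic}
\nabla v+\cR\big((\A-\A_0)\nabla v\big)=\Phi-\cR G .
\end{equation}
By \eqref{coef}, the operator $M\mapsto\cR((\A-\A_0)M)$ has norm at most $\frac12$ both on $L^2$ and on $\B$, if $\bar\delta$ is small. The Neumann series for \eqref{elliptic} therefore converges in both spaces. It follows that $\nabla v\in\B$ and
\begin{equation}\label{gradv}
\norm{\nabla v}_\B\leqslant C\big(\norm\Phi_\B+\norm G_\B\big).
\end{equation}
Combining \eqref{coef}, \eqref{firsttwo}, \eqref{Phi} and \eqref{gradv} with Young's inequality, we obtain
\[
\int_0^Tt^\alpha\norm{\nabla v}_{L^2\cap\B}^2\leqslant C\delta^2+C\int_0^T\big(\norm{v_t}_2^2+t\norm{\nabla v_t}_2^2\big)\leqslant C\delta^2 .
\]
Since $\alpha<1$, this implies $\norm{\nabla v}_{\mathscr Z}\leqslant CT^{(1-\alpha)/2}\delta$. Thus, for small $T$, the map $Z\mapsto\nabla v$ sends $\mathcal K$ into itself.

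\medskip\noindent\textbf{Step 3: contraction.}
Let $v_1,v_2$ correspond to $Z_1,Z_2\in\mathcal K$. Their difference solves \eqref{lin} with coefficient $\A_1$, $w_0=0$, $h=0$ and $H=(\A_1-\A_2)\nabla v_2+G_1-G_2$. We have
\[
\abs H\leqslant C(1+\abs{\nabla v_2})\abs{F_1-F_2},\qquad\norm{(F_1-F_2)(s)}_2^2\leqslant s\int_0^s\norm{Z_1-Z_2}_2^2 .
\]
Hence Lemma~\ref{linear}(i) gives
\begin{equation}\label{stab}
\int_0^t\norm{\nabla v_1-\nabla v_2}_2^2\leqslant C\int_0^ts\big(1+\norm{\nabla v_2(s)}_\infty^2\big)\Big(\int_0^s\norm{Z_1-Z_2}_2^2\Big)ds .
\end{equation}
The right side is at most $C(T^2+\delta^2)\int_0^T\norm{Z_1-Z_2}_2^2$. For small $T$ and $\bar\delta$, the map is therefore a contraction of $\mathcal K$ for the $L^2$ distance. Its fixed point $Z=\nabla v$ yields a solution of \eqref{LNS} satisfying \eqref{loc1}.

\medskip\noindent\textbf{Step 4: time derivatives.}
Now $Z=\nabla v$, so $\norm{G_t}_2^2\leqslant CS$. Lemma~\ref{linear}(iii) then gives
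\begin{equation}\label{second}
\esssup_{(0,T)}t\norm{v_t}_2^2+\int_0^Tt\norm{\nabla v_t}_2^2\leqslant CS .
\end{equation}
Consequently $w=tv_t$ belongs to $L^2(0,T;H^1)$ and vanishes at $t=0$. Differentiating \eqref{LNS} in time shows that $w$ solves \eqref{lin} with $h=\rho_0v_t$ and
\[
H=t(\A_t\nabla v+G_t)=t\big((\partial_F\A\cdot\nabla v)\nabla v+\partial_FG\cdot\nabla v\big).
\]
Let $\omega(t)=1+\norm{\nabla v(t)}_\infty$, so that $\int_0^T(\omega+t\omega^2)\leqslant C$ by \eqref{loc1}. For almost every $y$, the function $\nabla v(\cdot,y)$ is locally absolutely continuous on $(0,T]$. Since $\A$ and $G$ are $\cC^2$ on $U$, the chain rule gives
\begin{equation}\label{Hbound}
\abs H\leqslant Ct\omega\abs{\nabla v},\qquad\abs{H_t}\leqslant C(\omega+t\omega^2)\abs{\nabla v}+Ct\omega\abs{\nabla v_t}.
\end{equation}
By \eqref{second} and the Cauchy--Schwarz inequality, $\int_0^T\norm{H_t}_2\leqslant C\sqrt S$. Also $H(0)=0$, because $\norm H_2/t$ is integrable. Parts (i) and (ii) of Lemma~\ref{linear} now give $S(tv_t)\leqslant CS$. With \eqref{second}, this is \eqref{loc2}.

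Finally, $\abs{\varrho-\trho}\leqslant C\delta\leqslant r$ for small $\bar\delta$. By \eqref{loc2}, \eqref{Phi} and \eqref{gradv}, $\nabla v$ and hence $v$ are bounded away from $t=0$. So $(t,y)\mapsto(t,X(t,y))$ is locally bi-Lipschitz for $t>0$, and \eqref{dictionary} is the chain rule.
\end{proof}

\subsection{Proof of Proposition~\ref{step}}
\begin{proof}
Put $b=\varrho-\trho$. By \eqref{algebra},
\begin{equation}\label{bG}
\norm b_\B\leqslant C\delta,\qquad\norm G_2\leqslant C\norm b_2,\qquad\norm G_\B\leqslant C\norm b_\B .
\end{equation}

\medskip\noindent\textbf{Energy estimates.}
Since $P'(\trho)>0$, the function $\rho\,e(\rho)$ is comparable to $(\rho-\trho)^2$ near $\trho$. From $J_t=JF^{-T}:\nabla v$ and $\varrho=\rho_0/J$ we get $\partial_t(\rho_0e(\varrho))=G:\nabla v$. Testing \eqref{LNS} with $v$ thus gives
\[
\frac{dE}{dt}+(\A\nabla v,\nabla v)=0,
\]
and (i) follows from \eqref{coercive}.

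The two bounds on $W=(\A\nabla v+G,\nabla v)$ follow from \eqref{coercive}, \eqref{bG} and Young's inequality. Let $d=\int_\tau^T\norm{\nabla v}_2^2$, and note that $d\leqslant S$. With $H$ as in Step~4 above, $\Pi_t=\A\nabla v_t+H/t$. So \eqref{loc2} and \eqref{Hbound} imply
\[
\int_\tau^T\big(\norm{\Pi_t}_2^2+\norm{\nabla v_t}_2^2\big)\leqslant CS .
\]
By \eqref{LNS},
\[
\frac{dW}{dt}=(\Pi_t,\nabla v)+(\Pi,\nabla v_t)=(\Pi_t,\nabla v)-\norm{\sqrt{\rho_0}\,v_t}_2^2 .
\]
Hence $W(T)-W(\tau)+\int_\tau^T\norm{\sqrt\rho\,\dot u}_2^2\leqslant C\sqrt{Sd}$. Moreover,
\[
\sup_{[\tau,T]}\norm{\nabla v}_2^2\leqslant\frac d\tau+2\int_\tau^T\norm{\nabla v}_2\norm{\nabla v_t}_2\leqslant C\sqrt{Sd}.
\]
These two inequalities prove (ii).

\medskip\noindent\textbf{Estimate for $\Phi$.}
By (i) and \eqref{bG}, $\norm\Pi_2^2\leqslant C(S+E(0))$. Raise \eqref{Phi} to the fourth power and use \eqref{loc2}:
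\begin{equation}\label{Phi4}
\int_0^Tt^{1+2\alpha}\norm\Phi_\B^4
\leqslant C(S+E(0))\int_0^T\norm{v_t}_2^2+C\Big(\int_0^Tt\norm{v_t}_2^4\Big)^{1-\alpha}\Big(\int_0^Tt^3\norm{\nabla v_t}_2^4\Big)^\alpha\leqslant C\beta .
\end{equation}
Since $1+2\alpha<3$, H\"older's inequality also gives $\int_0^T\norm\Phi_\B\leqslant C\beta^{1/4}$.

\medskip\noindent\textbf{Damping of the density.}
By \eqref{gradv} and \eqref{bG},
\begin{equation}\label{gradvb}
\norm{\nabla v}_\B\leqslant C\big(\norm\Phi_\B+\norm b_\B\big).
\end{equation}
The function $s\mapsto P(\trho+s)-\tP-P'(\trho)s$ has Lipschitz constant at most $C\delta$ for $\abs s\leqslant\norm b_\infty$. Also $b_t=-\varrho\tr(\nabla v\,F^{-1})$. Therefore \eqref{algebra} gives
\[
\norm{G+P'(\trho)\,bI}_\B\leqslant C\delta\norm b_\B,\qquad\norm{b_t+\trho\dvg v}_\B\leqslant C\delta\norm{\nabla v}_\B .
\]
Taking the trace of \eqref{elliptic} and using \eqref{coef} and \eqref{Rprop}, we find
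\[
\norm{\dvg v-\nu^{-1}P'(\trho)\,b}_\B\leqslant C\norm\Phi_\B+C\delta\big(\norm{\nabla v}_\B+\norm b_\B\big).
\]
With \eqref{gradvb}, these inequalities combine into
\[
\norm{b_t+\kappa b}_\B\leqslant C\norm\Phi_\B+C\delta\norm b_\B .
\]
Duhamel's formula and Gronwall's lemma then yield
\begin{equation}\label{damp}
\norm{b(t)}_\B\leqslant e^{-(\kappa-C\delta)t}N+C\beta^{1/4}\qquad(0\leqslant t\leqslant T).
\end{equation}
Part (iii) follows from \eqref{Phi4}, \eqref{gradvb} and \eqref{damp}.

For (iv), recall that $\norm{\nabla X(\tau)-I}_\B\leqslant\delta$. Choose $\bar\delta\leqslant1/C_1$ so small that $(1+C_1\bar\delta)e^{C\bar\delta\tau}\leqslant e^{\kappa\tau/4}$, with $C$ as in \eqref{damp}. Lemma~\ref{move} then shows that $(D',\eta')$ is admissible, and that
\[
\norm{\rho(\tau)-\trho}_{\B(D',\eta')}\leqslant(1+C_1\delta)\,e^{\kappa\tau/2}\norm{b(\tau)}_\B\leqslant e^{-\kappa\tau/4}N+C\beta^{1/4}.\qedhere
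\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\subsubsection{Proof of the existence}
Let $t_k=k\tau$ and $\eta_k=e^{-\kappa t_k/2}\eta_0$. Whenever the solution is defined at time $t_k$, put
\[
N_k=\norm{\rho(t_k)-\trho}_{\B(D(t_k),\eta_k)},\qquad
\delta_k=\norm{u(t_k)}_{H^1}+\norm{\rho(t_k)-\trho}_2+N_k .
\]
By \eqref{c0} and \eqref{compare},
\begin{equation}\label{delta0}
\delta_0\leqslant C\eta_0^{-1}\sqrt{c_0}\leqslant C\sqrt c .
\end{equation}

\medskip\noindent\textbf{Step 1: induction.}
We prove the following assertion for every $n\geqslant0$.
\begin{quote}
There is a Lipschitz solution on $[0,t_{n+2}]$ such that, for each $k\leqslant n$, the pair $(D(t_k),\eta_k)$ is admissible, $\delta_k\leqslant\bar\delta$, and the restriction to $[t_k,t_{k+2}]$ is the solution of Proposition~\ref{local} started at $t_k$.
\end{quote}
For small $c$ it holds when $n=0$. Assume it for some $n$. Let $v_k,S_k,\beta_k$ be the objects attached to the step starting at $t_k$, and set
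\[
s_k=\sup_{[t_k,t_{k+1}]}\norm{\nabla u}_2^2+\int_{t_k}^{t_{k+1}}\norm{\sqrt\rho\,\dot u}_2^2,\qquad
d_k=\int_{t_k}^{t_{k+1}}\norm{\nabla u}_2^2 .
\]
By \eqref{dictionary}, $S_k$ is comparable to $s_k+s_{k+1}$. In particular $s_0\leqslant C\delta_0^2$, by \eqref{loc1}. All constants below are independent of $n$.

Applying Proposition~\ref{step}(i) on successive intervals gives
\begin{equation}\label{glob0}
\sup_{[0,t_{n+2}]}E+\sum_{k\leqslant n+1}d_k\leqslant C\delta_0^2 .
\end{equation}
Proposition~\ref{step}(ii) reads
\[
s_{k+1}+W(t_{k+2})-W(t_{k+1})\leqslant C\sqrt{(s_k+s_{k+1})\,d_{k+1}}\qquad(0\leqslant k\leqslant n).
\]
When we sum over $k$, the terms in $W$ telescope. We have $W(t_1)\leqslant C\delta_0^2$ and $W(t_{n+2})\geqslant-C\delta_0^2$. By the Cauchy--Schwarz inequality, the finite sum $\mathfrak s=\sum_{k\leqslant n+1}s_k$ thus satisfies $\mathfrak s\leqslant C\delta_0^2+C\delta_0\sqrt{\mathfrak s}$. Hence
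\begin{equation}\label{glob1}
\sum_{k\leqslant n+1}s_k+\sum_{k\leqslant n}S_k\leqslant C\delta_0^2,\qquad
\sum_{k\leqslant n}\beta_k=\sum_{k\leqslant n}S_k\big(S_k+E(t_k)\big)\leqslant C\delta_0^4 .
\end{equation}
By Proposition~\ref{step}(iv), the pair $(D(t_{n+1}),\eta_{n+1})$ is admissible, and $N_{k+1}\leqslant e^{-\kappa\tau/4}N_k+C\beta_k^{1/4}$ for $k\leqslant n$. Young's inequality for discrete convolutions gives
\begin{equation}\label{glob2}
\sum_{k\leqslant n+1}N_k^4\leqslant C\Big(N_0^4+\sum_{k\leqslant n}\beta_k\Big)\leqslant C\delta_0^4 .
\end{equation}

Estimates \eqref{glob0}--\eqref{glob2} imply $\delta_{n+1}\leqslant C\delta_0$. By \eqref{delta0}, this is at most $\bar\delta$ once $c$ is small, independently of $n$. Proposition~\ref{local} therefore provides a solution on $[t_{n+1},t_{n+3}]$. By Proposition~\ref{unique}, it agrees with the previous one on $[t_{n+1},t_{n+2}]$. This completes the induction. We obtain a global Lipschitz solution, for which \eqref{glob0}--\eqref{glob2} hold with $n=\infty$.

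\medskip\noindent\textbf{Step 2: the uniform bounds.}
The bounds on $E$ and $\mathcal A_1$ are contained in \eqref{glob0} and \eqref{glob1}. For the other functionals, we use step $0$ on $[0,t_1]$ and step $k$ on $[t_{k+1},t_{k+2}]$. On each of these intervals, $\sigma(t)$ is at most $C$ times the time elapsed since the beginning of the step. Thus \eqref{loc2} and \eqref{dictionary} give
\[
\mathcal A_2(t)+\mathcal A_3(t)\leqslant C\sum_kS_k\leqslant C\delta_0^2 .
\]
The flow $X_k$ of step $k$ is bi-Lipschitz with absolute constants. By \eqref{compare}, it follows that
\[
\norm{g\circ X_k^{-1}}_{\pw,D(t)}\leqslant C\norm g_{\B(D(t_k),\eta_k)} .
\]
We apply this to $f(\varrho)$ and to $\nabla v_k\,F^{-1}$, and use \eqref{algebra} and Proposition~\ref{step}(iii):
\[
\theta(t)\leqslant C\sum_k(N_k^4+\beta_k)\leqslant C\delta_0^4 .
\]
In view of \eqref{delta0}, this proves \eqref{bound}.

\medskip\noindent\textbf{Step 3: the interface.}
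Let $t_k\leqslant t'\leqslant t\leqslant t_{k+1}$. By Lemma~\ref{move}, $D(t)$ is a $\cC^{1+\alpha}$ domain. Apply Lemma~\ref{riesz}(ii) to
\[
\xi=\int_{t'-t_k}^{t-t_k}v_k\,ds .
\]
The chart $\gamma(t_k)$ takes its values in $\partial D(t_k)$, where $\xi=\widetilde\xi$. Hence
\[
\gamma(t)-\gamma(t')=\widetilde\xi\circ\gamma(t_k),\qquad
\norm{\nabla\widetilde\xi}_{\cC^\alpha}\leqslant C\int_{t'-t_k}^{t-t_k}\norm{\nabla v_k}_\B\,ds .
\]
As $v_k$ is also integrable in time with values in $L^\infty$, induction on $k$ shows that $\gamma$ is continuous with values in $\cC^{1+\alpha}$. The chart $\gamma(t)$ is bi-Lipschitz because $X(t)$ is.

Finally, \eqref{compare} and Proposition~\ref{step}(iii) bound the jump of $\rho(t)$ by $C\eta_k\delta_0$. With \eqref{delta0}, this is \eqref{decay}.

\subsubsection{Proof of the uniqueness}
The solution just constructed satisfies $\abs{\rho-\trho}\leqslant r$. By \eqref{loc1}, it also satisfies $\int_0^{T'}t\norm{\nabla u}_\infty^2<\infty$ for every $T'$. So it only remains to prove Proposition~\ref{unique}. The argument does not use the construction above.

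\begin{proof}[Proof of Proposition~\ref{unique}]
Let $t_*$ be the largest time up to which the two solutions agree, and suppose that $t_*<T'$. The fields $\rho_i$ and $\rho_iu_i$ are weakly continuous in time, so both solutions restart from the same data at $t_*$. The hypotheses are preserved when the origin of time is moved to $t_*$. We may therefore assume that $t_*=0$.

Write each solution in its own Lagrangian coordinates, as in Section~\ref{lagr}. Since $\nabla u_i\in L^1(0,T';L^\infty)$, both pairs $(a_0,F_i)$ stay in $U$ for a short time. The derivation of \eqref{stab} used only this fact and Lemma~\ref{linear}(i). Hence \eqref{stab} holds for a short time, with $Z_i=\nabla v_i$. The weight $s(1+\norm{\nabla v_2(s)}_\infty^2)$ is integrable, so Gronwall's lemma gives $\nabla v_1=\nabla v_2$. Then $v_1=v_2$ in $L^2$, and the flows and the densities agree as well. This contradicts the definition of $t_*$.
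\end{proof}

The proof of Theorem~\ref{main} is complete.

\begin{thebibliography}{99}
\small
\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{D} R.~Danchin, A Lagrangian approach for the compressible Navier--Stokes equations, \emph{Ann. Inst. Fourier} 64 (2014), 753--791.

\bibitem{DFP} R.~Danchin, F.~Fanelli and M.~Paicu, A well-posedness result for viscous compressible fluids with only bounded density, \emph{Anal. PDE} 13 (2020), 275--316.

\bibitem{DL} R.~Dautray and J.-L.~Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~5, Springer, 1992.

\bibitem{Dier} D.~Dier, Non-autonomous maximal regularity for forms of bounded variation, arXiv:1406.2884.

\bibitem{FM} F.~Fanelli and M.~E.~Mart\'inez-Martini, Local well-posedness for viscous heat-conducting fluids with discontinuous densities, arXiv:2611.11661.

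\bibitem{GG} F.~Gancedo and E.~Garc\'ia-Ju\'arez, Quantitative H\"older estimates for even singular integral operators on patches, arXiv:2109.08762.

\bibitem{H95} D.~Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{H02} D.~Hoff, Dynamics of singularity surfaces for compressible, viscous flows in two space dimensions, \emph{Comm. Pure Appl. Math.} 55 (2002), 1365--1407.

\bibitem{HS} D.~Hoff and M.~M.~Santos, Lagrangean structure and propagation of singularities in multidimensional compressible flow, \emph{Arch. Ration. Mech. Anal.} 188 (2008), 509--543.

\bibitem{Kats} B.~A.~Kats, The Riemann problem on a closed Jordan curve, \emph{Soviet Math. (Iz. VUZ)} 27 (1983), no.~4.

\bibitem{LZ} X.~Liao and S.~M.~Zodji, Global-in-time well-posedness of the compressible Navier--Stokes equations with striated density, arXiv:2405.11900.

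\bibitem{MOV} J.~Mateu, J.~Orobitg and J.~Verdera, Extra cancellation of even Calder\'on--Zygmund operators and quasiconformal mappings, \emph{J. Math. Pures Appl.} 91 (2009), 402--431.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{TBA} C.~D.~Tamayo Castro, J.~Bory Reyes and R.~Abreu Blaya, Reduction procedure for obtaining solutions of the scalar additive jump problem and Riemann boundary value problem in vectorial Clifford analysis, arXiv:2312.14981.

\bibitem{Zloc} S.~M.~Zodji, A well-posedness result for the compressible two-fluid model with density-dependent viscosity, arXiv:2310.12525.

\bibitem{Z} S.~M.~Zodji, Discontinuous solutions for the Navier--Stokes equations with density-dependent viscosity, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, DOI 10.4171/AIHPC/145; arXiv:2312.07578.

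\bibitem{Z3} M.~Zodji, Global-in-time discontinuous solutions for the two-phase model of compressible fluids with density-dependent viscosity, arXiv:2510.11383.
\end{thebibliography}

\end{document}
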